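\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\U{{\mathcal U}}
\def\sF{{\mathsf F}}
\def\sG{{\mathsf G}}
\def\sS{{\mathsf S}}
\def\sU{{\mathsf U}}
\def\a{\alpha}
\def\b{\beta}
\def\f{\varphi}
\def\s{\sigma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Non-Gibbs KMS states and conformal nets not of type I}
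\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct diffeomorphism covariant nets on the two-dimensional Einstein cylinder which are not of type I, although they are split and have a finite vacuum partition function at every temperature. They belong to a continuous family of free field models with $c=\bar c=3$, whose sectors are governed by the Mautner group. For irrational values of the parameter, every infinite injective factor is generated by a representation, and at each temperature the extremal KMS states which are not Gibbs states form a two-parameter family of type II$_\infty$. For rational values the nets are of type I. On the circle, we prove that permutation orbifolds of type I nets are of type I.
\end{abstract}

\section{Introduction}

A quantum system confined to a bounded region is expected to have simple thermodynamics. For its Hamiltonian $H$, the operator $e^{-\b H}$ is of trace class, and equilibrium at inverse temperature $\b$ is described by the Gibbs state $\Tr(e^{-\b H}\,\cdot\,)/\Tr(e^{-\b H})$. The general notion of equilibrium, which one usually needs only at infinite volume, is the KMS condition. A state $\f$ on a $C^*$-algebra with dynamics $\vartheta_\tau$ is $\b$-KMS if, for all observables $b,c$, the function $\tau\mapsto\f(b\,\vartheta_\tau(c))$ has a bounded continuous extension to the strip $0\le\mathrm{Im}\,\tau\le\b$, analytic inside, which takes the value $\f(\vartheta_\tau(c)\,b)$ at $\tau+i\b$.

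In quantum field theory the observables may have many inequivalent irreducible representations even when space is compact, and each of these sectors may contribute a Gibbs state. If there are also factorial representations of type II or III, there is room for equilibrium states which cannot be assembled from Gibbs states at all.

Longo and Tanimoto \cite{LT18} studied this problem for conformal nets on the circle, with the rotations as dynamics. They proved that all extremal KMS states are Gibbs states when the net has only type I representations, and they verified this type I property for completely rational nets, the $\mathrm U(1)$-current net, the Virasoro nets and their finite tensor products. They raised the possibility that diffeomorphism covariance always implies it, and singled out the cyclic orbifold of a non-rational net as a test case. Since then, Henriques and Tener have proved the trace class condition in the vacuum representation of every conformal net on the circle \cite{HT26}. Their passage from representations to vertex algebra modules \cite{HT25} takes finite-dimensional energy levels as a hypothesis. Mar\'in-Salvador has described the representations of finite orbifolds without assuming rationality \cite{MS26a}, and the twisted and untwisted representations of the $\mathrm U(1)$-current net \cite{MS26b}.

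A full conformal field theory lives on the cylinder $\RR\times S^1$ and carries two commuting actions of the diffeomorphism group. There the conformal Hamiltonian $H=L_0+\bar L_0$ is the physical Hamiltonian of a system in a periodic box. This is also the setting of the application to three-dimensional gravity proposed in \cite{LT18}. In two dimensions diffeomorphism covariance alone does not control the phase space: Morinelli, Tanimoto and Weiner found a diffeomorphism covariant net without the split property \cite{MTW18}. The question is therefore whether the type I property holds for nets with a finite vacuum partition function.

We show that it does not. For each $\a=(\a_1,\a_2)\in\RR^2$ with $\a_1\a_2\ne0$ we construct a split, diffeomorphism covariant net $\A_\a$ on the cylinder with
\[
 \Tr e^{-\b H}\le\prod_{n\ge1}(1-e^{-\b n})^{-6},\qquad \b>0 .
\]
Its representations with vanishing winding number correspond exactly to the unitary representations of the group $\CC^2\rtimes\RR$, where $\RR$ rotates the two planes with frequencies $\a_1$ and $\a_2$ (Theorem \ref{th:sectors}). If $\a_1/\a_2$ is irrational, this is the Mautner group, the classical example of a connected Lie group not of type I. It follows that $\A_\a$ is of type I if and only if $\a_1/\a_2$ is rational (Theorem \ref{th:type}). In the irrational case we determine all extremal KMS states which are not Gibbs states. At every temperature they form a two-parameter family of mutually disjoint states of type II$_\infty$ (Theorem \ref{th:kms}). To our knowledge these are the first diffeomorphism covariant nets with the trace class property which are shown not to be of type I.

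The mechanism is as follows. Take a massless scalar field $X$, a complex left-moving current $\partial Z_1$ and a complex right-moving current $\bar\partial Z_2$. Informally, the observables are generated by
\[
 \partial X,\qquad \bar\partial X,\qquad e^{-i\a_1X}\,\partial Z_1,\qquad e^{-i\a_2X}\,\bar\partial Z_2 .
\]
The momenta carried by these fields form the group $\ZZ\a_1+\ZZ\a_2$, which may be dense. In the vacuum sector, a small nonzero momentum can only be reached by exciting many quanta of the currents, so the spectrum stays discrete. In a sector where both currents have a nonzero constant mode, these quanta are no longer needed, and the whole dense group acts at bounded energy. Dense momenta already appear in \cite{MTW18}, see also \cite{AGT23}. The coupling of a translation to a rotation is borrowed from the Melvin backgrounds of string theory, whose irrational versions were studied in \cite{KMM05}.

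We do not decide the general question for nets on the circle, where this mechanism is not available. We do settle the test case of \cite{LT18}: every permutation orbifold of a type I net on the circle is of type I (Theorem \ref{th:perm}).

Section 2 fixes the setting and collects some facts on Weyl systems and on the Mautner group. In Section 3 we construct the nets $\A_\a$, analyse their representations, classify their KMS states, and then treat permutation orbifolds. Section 4 comments on what remains open.

\section{Preliminaries}

\subsection{Conformal nets and their representations}

Let $\I$ be the set of non-empty open intervals of $\RR$ of length less than $2\pi$. Let $\D$ be the group of diffeomorphisms $\gamma$ of $\RR$ with $\gamma(x+2\pi)=\gamma(x)+2\pi$. For conformal nets on $S^1=\RR/2\pi\ZZ$ we keep the definitions of \cite[Section 2.1]{LT18}, and we label their local algebras by $I\in\I$. If $\gamma$ is supported in $I+2\pi\ZZ$, its implementer $U(\gamma)$ belongs to the algebra of $I$. These operators generate the Virasoro subnet.

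All representations are locally normal and act on separable Hilbert spaces. Separability is automatic for cyclic representations. We need the following form of positivity of energy \cite[Theorem 6]{DFK04}, \cite[Theorem 3.8]{Weiner06}.
\begin{itemize}
\item[(P)] In every representation $\pi$ of a conformal net on $S^1$ there is a positive self-adjoint operator $L$ such that each $e^{i\tau L}$ is, up to a phase, a product $\pi(U(\gamma_1))\cdots\pi(U(\gamma_k))$. Here $\gamma_1\cdots\gamma_k$ is the translation by $\tau$, and the supports of the $\gamma_i$ can be taken arbitrarily short modulo $2\pi$.
\end{itemize}

On $\RR^2$ we use the light-cone coordinates $x=t+s$ and $y=t-s$. The \textbf{Einstein cylinder} $\E$ is the quotient of $\RR^2$ by $\kappa(x,y)=(x+2\pi,y-2\pi)$, and $\D\times\D$ acts on it. A \textbf{diamond} is a set $O=I\times J\subset\RR^2$ with $I,J\in\I$. If $I=(x_1,x_2)$ and $J=(y_1,y_2)$, the causal complement of $O$ in $\E$ is the image of
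\[
 O'=(x_2,\,x_1+2\pi)\times(y_2-2\pi,\,y_1).
\]
A \textbf{conformal net on $\E$} \cite{KL04,AGT23} assigns to each diamond a von Neumann algebra $\A(O)=\A(\kappa O)$ on a Hilbert space $\H$, with the following properties.
\begin{enumerate}
\item \textbf{(Isotony)} $\A(O_1)\subset\A(O_2)$ for $O_1\subset O_2$.
\item \textbf{(Locality)} $\A(O)$ commutes with $\A(O')$.
\item \textbf{(Diffeomorphism covariance)} There is a strongly continuous projective unitary representation $U$ of $\D\times\D$, trivial on $\kappa$, with $\Ad U(\gamma)(\A(O))=\A(\gamma O)$. If $\gamma$ fixes $O$ pointwise, then $\Ad U(\gamma)$ is the identity on $\A(O)$.
\item \textbf{(Positivity of energy)} On the lifts of the two M\"obius groups, $U$ is a true representation. The generators $L_0,\bar L_0$ of the translations in $x$ and in $y$ are positive.
\item \textbf{(Vacuum)} Up to a scalar there is a unique M\"obius invariant vector $\Omega$, and it is cyclic for the local algebras.
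\end{enumerate}
A \textbf{representation} $\rho$ is a family of normal unital representations $\rho_O=\rho_{\kappa O}$ of the algebras $\A(O)$ on one Hilbert space $\H_\rho$, compatible with inclusions. We write $\rho(\A)''$ for the von Neumann algebra generated by their images.

A net is \textbf{of type I} if all its factorial representations are of type I. On the circle, the split property \cite{MTW18} allows one to disintegrate any representation into factorial ones \cite[Appendix C]{KLM01}. So all representations are then of type I, which is the definition used in \cite{LT18}.

\subsection{KMS states and Gibbs states}\label{sec:kms}

The universal algebra $C^*(\A)$ of a net on $\E$ is defined as in \cite[Section 2.2]{LT18}, with diamonds in place of intervals. The dynamics is the time translation $(x,y)\mapsto(x+\tau,y+\tau)$. It rotates both chiral circles and is generated in the vacuum by $H=L_0+\bar L_0$.

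Our local algebras will be $\s$-finite and properly infinite. Hence the GNS representation $\rho$ of a KMS state $\f$ is locally normal \cite[Lemma 2.4]{LT18}. The state extends to a faithful normal KMS state on $\M=\rho(\A)''$, and it is extremal if and only if $\M$ is a factor. A factor has at most one normal $\b$-KMS state for a given dynamics \cite[Section 5.3]{BR97}.

We call $\f$ a \textbf{Gibbs state} if $\f=\Tr(e^{-\b H_\rho}\rho(\cdot))/\Tr(e^{-\b H_\rho})$ for an irreducible representation $\rho$ in which $H_\rho$ implements the dynamics. By \cite[Lemma 3.3]{LT18}, an extremal KMS state is a Gibbs state exactly when its GNS representation is of type I.

\subsection{Weyl systems}

A \textbf{Weyl system} over an abelian group with an antisymmetric form $\s$ is a family of unitaries with
\[
 W(\xi)W(\eta)=e^{-i\s(\xi,\eta)/2}\,W(\xi+\eta).
\]
Over spaces of smooth functions we always require strong continuity for the $C^\infty$ topology.

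For $\lambda\in\RR$, let $\sU_\lambda$ be the space of smooth functions $u:\RR\to\CC$ with $u(x+2\pi)=e^{2\pi i\lambda}u(x)$, and put
\[
 \s(u,u')=\frac1{2\pi}\re\int_0^{2\pi}\bar u\,\partial u'\,dx .
\]
Let $\sU_\RR\subset\sU_0$ be the subspace of real functions. A function is \textbf{localized in} $I\in\I$ if its support lies in $I+2\pi\ZZ$. The \textbf{oscillators} are the functions in the closed span of the modes $e^{ikx}$ with $k\in\lambda+\ZZ$, $k\ne0$. The constant functions, present when $\lambda\in\ZZ$, lie in the radical of $\s$.

The oscillators split into mutually orthogonal symplectic planes, on which the translations act as rotations with frequencies $|k|$. In the \textbf{Fock representation} the translations are generated by $\sum_k|k|N_k$, where $N_k$ is the number operator of the $k$-th plane. The Fock representation of $\sU_\RR$, with the constants acting trivially, gives the $\mathrm U(1)$-current net \cite{BMT88}. That of $\sU_0$ gives two copies of it, with the gauge symmetry $u\mapsto zu$, $z\in\TT$. These nets are conformal and split, and the gauge symmetry commutes with the diffeomorphisms.

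The next lemma is essentially known.

\begin{lemma}\label{lm:weyl}
Let $\sU$ be $\sU_\RR$ or $\sU_\lambda$. For each $I\in\I$, let $W_I$ be a Weyl system on a fixed Hilbert space over the elements of $\sU$ localized in $I$. Suppose that $W_{I+2\pi}=W_I$, and that $W_J$ extends $W_I$ for $I\subset J$.
\begin{itemize}
\item[(a)] There is a unique Weyl system $W$ over $\sU$ which extends every $W_I$.
\item[(b)] If $e^{i\tau L}W(u)e^{-i\tau L}=W(u(\cdot-\tau))$ for some $L\ge0$, then the restriction of $W$ to the oscillators is a multiple of the Fock representation.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a periodic partition of unity $\chi_1,\dots,\chi_m$, with each $\chi_i$ localized in an interval of length less than $\pi$. Any two $\chi_i$ are localized in a common interval. Hence the operators assigned to $\chi_iu$ and $\chi_ju'$ obey the Weyl relations. Their ordered product, with the phase prescribed by these relations, defines $W(u)$. If $u$ is localized in $I$, the product can be computed inside $W_I$ and gives $W_I(u)$.

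(b) Let $E$ be a finite set of modes. The Stone--von Neumann theorem splits off their Fock space as a tensor factor, and $L=\sum_{k\in E}|k|N_k\otimes1+1\otimes L_E$. The first term has a kernel, so $L_E\ge0$. Thus the $N_k$ commute with $L$, and $\sum_{k\in E}|k|N_k\le L$ for every $E$. The frequencies $|k|$ are bounded away from zero, so the total number operator is densely defined. This characterizes the multiples of the Fock representation on finite sums of modes \cite{Chaiken67}. The claim follows by continuity.
\end{proof}

\subsection{The Mautner group}\label{sec:mautner}

Fix $\a\in\RR^2$ with $\a_1\a_2\ne0$. For $T\subset\{1,2\}$ let $G_T=\CC^T\rtimes\RR$, where $s\in\RR$ multiplies the $j$-th coordinate by $e^{is\a_j}$. Put $G=G_{\{1,2\}}$. A unitary representation $\pi$ of $G_T$ amounts to a self-adjoint operator $p$ and commuting normal operators $Z_j$, $j\in T$, with
\begin{equation}\label{eq:mautner}
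 e^{isp}Z_je^{-isp}=e^{-is\a_j}Z_j ,
\end{equation}
through the formula $\pi(c,s)=\prod_je^{i\re(\bar c_jZ_j)}\,e^{isp}$. In a factorial representation, $r_j=|Z_j|$ is a scalar.

If the $\a_j$ with $j\in T$ generate a discrete subgroup of $\RR$, the orbits of $\RR$ in $\CC^T$ are compact, and $G_T$ is of type I by Mackey's theory. If $\a_1/\a_2\notin\QQ$, then $G$ is the \textbf{Mautner group}, which is not of type I \cite[Chapter 6]{Folland95}. In that case a factorial representation with $r_1r_2=0$ is still of type I, since it factors through $G_{\{1\}}$ or $G_{\{2\}}$.

The groups $G_T$ are solvable, so all their representations generate injective von Neumann algebras \cite{Connes76}. Conversely, every infinite injective factor with separable predual is generated by a representation of any separable $C^*$-algebra not of type I. This is Mar\'echal's extension of Glimm's theorem \cite{Glimm61,Marechal75}, together with the equivalence of injectivity and hyperfiniteness.

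\section{Classification of sectors and KMS states}

\subsection{The nets $\A_\a$}

Let $\sS$ be the space of real smooth solutions of $\partial_x\partial_y\Phi=0$ on $\E$. Each solution has a unique decomposition
\[
 \Phi=q+a\,(x+y)+f(x)+g(y),
\]
where $q,a\in\RR$ and $f,g\in\sU_\RR$ have mean zero. We call $a$ the \textbf{slope}. The form
\[
 \s(\Phi,\Phi')=\frac1{4\pi}\int_0^{2\pi}(\Phi\,\partial_t\Phi'-\Phi'\,\partial_t\Phi)\,ds
 =qa'-q'a+\s(f,f')+\s(g,g')
\]
can be computed on any Cauchy curve. Both $\s$ and the slope are invariant under $\D\times\D$.

Let $\sG$ be the group of quadruples $\xi=(\Phi,n,u,v)$ with $\Phi\in\sS$, $n\in\ZZ^2$ and $u,v\in\sU_0$, such that $\Phi$ has slope $a=\a\cdot n$. We regard $u$ as a function of $x$ and $v$ as a function of $y$, and we give $\sG$ the form $\s(\Phi,\Phi')+\s(u,u')+\s(v,v')$. The group $\D\times\D$ acts on $\sG$, preserving $n$ and $\s$.

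Let $\sF=\sF_X\otimes\sF_Z$, where $\sF_X$ is the Fock space of $(f,g)$ and $\sF_Z$ that of $(u,v)$. This is the vacuum space of three left and three right $\mathrm U(1)$-currents. Denote its Weyl operators by $W_\sF$, its two chiral Hamiltonians by $N_\pm$, and put $N=N_++N_-$. The gauge group $\TT^2$ acts by $(u,v)\mapsto(z_1u,z_2v)$ and is implemented by $z^Q$, where $Q=(Q_1,Q_2)$ has integer spectrum.

On $\ell^2(\ZZ^2)$, with basis $e_m$, put $S^ne_m=e_{m+n}$ and $Pe_m=-(\a\cdot m)e_m$. Then $S^nPS^{-n}=P+\a\cdot n$, and
\[
 W(\xi)=W_\sF(f,g,u,v)\otimes e^{-iqa/2}S^ne^{iqP}
\]
is a Weyl system over $\sG$ on $\sF\otimes\ell^2(\ZZ^2)$. The unitaries $V(z)(\psi\otimes e_m)=z^Q\psi\otimes z^me_m$ satisfy
\[
 V(z)\,W(\Phi,n,u,v)\,V(z)^*=z^n\,W(\Phi,n,z_1u,z_2v).
\]

We say that $\xi$ is localized in $O=I\times J$ if $\Phi$ vanishes near the closure of $O'$, $u$ is localized in $I$, and $v$ is localized in $J$. The corresponding operators $W(\xi)$ generate the \textbf{field algebra} $\F(O)$. We define the observables by
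\[
 \A_\a(O)=\F(O)^{\TT^2},
\]
acting on the subspace $\H$ of $V$-invariant vectors. The map $\psi\mapsto\psi\otimes e_{-Q}$ identifies $\sF$ with $\H$, and under this identification $P=\a\cdot Q$. We usually write $\A$ for $\A_\a$.

A solution $\Phi$ localized in $O$ has a unique decomposition $\Phi=F(x)+G(y)$ in which $F$ vanishes on $(x_2,x_1+2\pi)$ and $G$ vanishes on $(y_2-2\pi,y_1)$. We call it the \textbf{$O$-normalized} decomposition. The derivatives $\partial F$ and $\partial G$ are localized in $I$ and $J$, and both have mean $a$. Conversely, any two such functions determine a solution localized in $O$. For each $O$ we fix one solution $\Phi_O=F_O+G_O$ of slope $1$, and we set
\[
 \psi_O^n=W\big((\a\cdot n)\Phi_O,\,n,0,0\big).
\]
This is a unitary representation of $\ZZ^2$ in $\F(O)$ with $\Ad V(z)(\psi_O^n)=z^n\psi_O^n$. Therefore \cite{Landstad79}
\begin{equation}\label{eq:crossed}
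 \F(O)=\A(O)\rtimes\ZZ^2 ,
\end{equation}
and the gauge action is the dual action.

\begin{proposition}\label{pr:net}
$\A_\a$ is a conformal net on $\E$ with $c=\bar c=3$. Its Hamiltonian is $H=N+(\a\cdot Q)^2$ on $\sF$, so that
\[
 \Tr e^{-\b H}\le\prod_{n\ge1}(1-e^{-\b n})^{-6}\qquad\text{for all }\b>0 .
\]
The net is split: if $O_1,O_2$ have spacelike separated closures, then $\A(O_1)\vee\A(O_2)$ is naturally isomorphic to $\A(O_1)\mathbin{\bar\otimes}\A(O_2)$.
\end{proposition}

\begin{proof}
Isotony is clear. Locality of $\F$ follows by computing $\s$ on a Cauchy curve through the two spacelike corners of $O$.

On $\sF\otimes e_0$ the six currents carry a projective representation $U_0$ of $\D\times\D$ with $c=\bar c=3$. It commutes with $z^Q$ and implements the action on the operators $W(\xi)$ with $n=0$. Define
\[
 U(\gamma)\,W(\xi)\psi=W(\gamma\xi)\,U_0(\gamma)\psi,\qquad \xi\in\sG,\ \psi\in\sF\otimes e_0 .
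\]
Vectors with different $n$ are orthogonal, and for equal $n$ the product $W(\xi)^*W(\xi')$ has $n=0$. So $U(\gamma)$ is a well-defined unitary. We obtain a strongly continuous projective representation with the same cocycle as $U_0$. It commutes with $V$ and satisfies $\Ad U(\gamma)W(\xi)=W(\gamma\xi)$.

Suppose that $\gamma=(\gamma_+,\gamma_-)$ fixes $O$ pointwise, and let $\xi$ be localized in $O$. Then $\gamma_+$ preserves each component of the complement of $I+2\pi\ZZ$, and $F$ and $u$ are constant on these components. The same holds for $\gamma_-$, $G$ and $v$. Hence $\gamma\xi=\xi$.

A translation by $\tau$ in $x$ or in $y$ replaces $q$ by $q-a\tau$. This change is implemented by $e^{i\tau P^2/2}$, so
\[
 L_0=N_++\tfrac12P^2,\qquad \bar L_0=N_-+\tfrac12P^2 .
\]
This gives positivity of energy, triviality on $\kappa$, the formula for $H$, the trace bound, and uniqueness of the vacuum in $\H$.

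The vacuum is cyclic for the Weyl system, and every $W(\xi)$ is a product of Weyl operators localized in translates of $O$. By the Reeh--Schlieder argument it is cyclic for $\F(O)$, and by locality it is separating. Averaging over $\TT^2$ shows that it is cyclic for $\A(O)$ in $\H$. The restriction of $\F(O)^{\TT^2}$ to $\H$ is faithful, and we identify these two algebras.

It remains to prove the split property. The diamonds $O_1,O_2$ lie in a common diamond, so we may work on $\sF\otimes\ell^2(\ZZ^2)$. Let $\U(O)$ be generated by the operators $W(\Phi,0,0,0)$ localized in $O$, and $\C(O)$ by the operators $W(0,0,u,v)$ localized in $O$. Then $\A(O)$ is generated by $\U(O)$ and by the products $\psi_O^{-n}b$, where $b\in\C(O)$ has charge $n$.

By the split property of the currents, we may let $\C(O_1)$ and $\C(O_2)$ act on two separate copies of $\sF_Z$, with charge operators $Q^{(1)}$ and $Q^{(2)}$. Conjugation by the unitary $\psi_{O_1}^{Q^{(1)}}\psi_{O_2}^{Q^{(2)}}$ sends $\psi_{O_i}^{-n}b$ to $b$. It therefore sends $\A(O_i)$ into the tensor product of $\U(O_i)$ with the bounded operators on the $i$-th copy. Since $\U(O_1)\vee\U(O_2)\cong\U(O_1)\mathbin{\bar\otimes}\U(O_2)$, the claim follows.
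\end{proof}

Each $\A(O)$ contains a local algebra of the $\mathrm U(1)$-current net, a type III factor with the same unit. So $\A(O)$ is properly infinite, and Section \ref{sec:kms} applies.

\subsection{Representations}

We shall extend a representation of $\A$ to the field algebras, where it becomes twisted around the cylinder. Positivity of energy then separates the oscillators from finitely many zero modes, and these generate a representation of one of the groups $G_T$.

\subsubsection{The winding number}

For $F,G\in\sU_\RR$ put $W_+(F)=W(F(x),0,0,0)$ and $W_-(G)=W(G(y),0,0,0)$. Every operator $W(\Phi,n,0,0)$ normalizes every $\A(O)$, because its adjoint action multiplies Weyl operators by phases and commutes with the gauge action.

\begin{lemma}\label{lm:winding}
Let $\rho$ be a representation of $\A$. There are commuting Weyl systems $W^\rho_\pm$ over $\sU_\RR$ such that $W_+^\rho(F)=\rho_{I\times J}(W_+(F))$ and $W_-^\rho(G)=\rho_{I\times J}(W_-(G))$ whenever $F$ is localized in $I$ and $G$ in $J$. For every diamond $O$ and every $F\in\sU_\RR$,
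\begin{equation}\label{eq:implement}
 \Ad W^\rho_\pm(F)\circ\rho_O=\rho_O\circ\Ad W_\pm(F).
\end{equation}
\end{lemma}

\begin{proof}
If $F$ is localized in $I$, then $W_+(F)\in\A(I\times J)$ for every $J$. Its image does not depend on $J$, since any two intervals are linked by a chain of inclusions. As $\rho_{\kappa O}=\rho_O$, the image is also unchanged when $I$ is replaced by $I+2\pi$. Lemma \ref{lm:weyl}(a) gives $W^\rho_+$, and $W_-^\rho$ is obtained in the same way. They commute because localized operators $W_+(F)$ and $W_-(G)$ lie in the algebra of a common diamond.

If the support of $F$ is short enough, $W_\pm(F)$ and $\A(O)$ lie in the algebra of a common diamond, so \eqref{eq:implement} holds. A partition of unity gives the general case.
\end{proof}

For a constant $c$ we have $W_+(c)W_-(-c)=1$. By \eqref{eq:implement}, the unitary $W^\rho_+(c)W^\rho_-(-c)$ is central in $\rho(\A)''$. We say that $\rho$ has \textbf{winding number} $w\in\RR$ if
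\[
 W^\rho_+(c)\,W^\rho_-(-c)=e^{icw}\qquad\text{for all }c\in\RR .
\]
Every factorial representation has a winding number.

\subsubsection{Extension to the field algebras}

Let $\rho$ have winding number $w$. On $\K=\ell^2(\ZZ^2)\otimes\H_\rho$, we again write $S^n$ for the shifts and $V(z)$ for multiplication by $z^m$. The $V$-invariant subspace is $e_0\otimes\H_\rho$. For $b\in\A(O)$ put
\[
 \Pi_O(b)=\bigoplus_{m\in\ZZ^2}\rho_O(S^{-m}bS^m).
\]
This is a representation of $\A$, and $\Ad S^n\circ\Pi_O=\Pi_O\circ\Ad S^n$.

Conjugation by $S^m$ multiplies $W_\pm(F)$ by a phase which depends only on the mean of $F$, and which is the same for both signs. So $\Pi$ also has winding number $w$. Define $P$ on $\K$ by $W_+^\Pi(c)=e^{icP}$. Then $W_-^\Pi(c)=e^{ic(P-w)}$ and $S^nPS^{-n}=P+\a\cdot n$, and $S^n$ commutes with the oscillators of $W^\Pi_\pm$.

If $F(x)+G(y)\in\sS$ has slope $a=\a\cdot n$ and constant term $q$, we set
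\[
 W^\Pi(F,G,n)=e^{-iqa/2}\,S^n\,W^\Pi_+(F-ax)\,W^\Pi_-(G-ay).
\]
As in the vacuum, these operators obey the Weyl relations for $\s$. They depend on the decomposition of the solution:
\begin{equation}\label{eq:shift}
 W^\Pi(F+c,G-c,n)=e^{icw}\,W^\Pi(F,G,n).
\end{equation}
By \eqref{eq:implement}, on $\A(O)$ we have
\begin{equation}\label{eq:implement2}
 \Ad W^\Pi(F,G,n)\circ\Pi_O=\Pi_O\circ\Ad W(F+G,n,0,0).
\end{equation}

\begin{lemma}\label{lm:induction}
Each $\Pi_O$ extends to a normal representation of $\F(O)$ such that
\begin{equation}\label{eq:normalized}
 \Pi_O\big(W(\Phi,n,0,0)\big)=W^\Pi(F,G,n)
\end{equation}
whenever $\Phi$ is localized in $O$, with $O$-normalized decomposition $F+G$. The unitaries $V(z)$ implement the gauge action, and \eqref{eq:implement2} holds on $\F(O)$. If $O_1\subset O_2$, then $\Pi_{O_2}$ extends $\Pi_{O_1}$. Finally,
\[
 \Pi_{\kappa O}=\Pi_O\circ\Ad V(\theta),\qquad \theta=(e^{-2\pi i\a_1w},\,e^{-2\pi i\a_2w}).
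\]
\end{lemma}

\begin{proof}
Assign to $\psi_O^n$ the unitary $W^\Pi(aF_O,aG_O,n)$, where $a=\a\cdot n$. By \eqref{eq:implement2}, these unitaries form a covariant pair with $\Pi_O$. The operators $V(z)$ commute with $\Pi_O(\A(O))$ and multiply the $n$-th unitary by $z^n$. Hence the pair is a regular covariant representation, and it extends normally to the crossed product \eqref{eq:crossed}.

For a general $\Phi$, the functions $F-aF_O$ and $G-aG_O$ are periodic and localized in $I$ and $J$. This gives \eqref{eq:normalized}. Formula \eqref{eq:implement2} holds on $\psi_O^n$ by the Weyl relations, and hence on $\F(O)$.

If $O_1\subset O_2$, an $O_1$-normalized decomposition is also $O_2$-normalized, which proves compatibility. If $(F,G)$ is $O$-normalized, then $(F-2\pi a,\,G+2\pi a)$ is $\kappa O$-normalized. By \eqref{eq:shift}, $\Pi_{\kappa O}(\psi_O^n)=\theta^n\,\Pi_O(\psi_O^n)$. Since $\Pi_{\kappa O}$ and $\Pi_O$ agree on $\A(O)$, the last formula follows.
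\end{proof}

\begin{lemma}\label{lm:four}
There are Weyl systems $W_1$ over $\sU_{\a_1w}$ and $W_2$ over $\sU_{-\a_2w}$ on $\K$ with the following properties.
\begin{itemize}
\item[(a)] They commute with each other, with $W^\Pi_\pm$ and with $S^n$. Moreover, $\Ad V(z)W_j(u)=W_j(z_ju)$.
\item[(b)] The four systems $W^\Pi_\pm,W_1,W_2$ and the shifts $S^n$ generate $\bigvee_O\Pi_O(\F(O))$.
\item[(c)] On its oscillators, each of the four systems is a multiple of the Fock representation.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u\in\sU_{\a_1w}$ be localized in $I$, and let $u_I\in\sU_0$ be the periodic function which is localized in $I$ and agrees with $u$ there. Put
\[
 W_1(u)=\Pi_{I\times J}\big(W(0,0,u_I,0)\big).
\]
As before, this does not depend on $J$. We have $u_{I+2\pi}=\theta_1^{-1}u_I$, so by Lemma \ref{lm:induction} it is unchanged when $I$ is replaced by $I+2\pi$. Lemma \ref{lm:weyl}(a) now defines $W_1$. The construction of $W_2$ is the same; the opposite sign appears because $\kappa$ shifts $y$ by $-2\pi$.

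Localized operators from $W_1$ and $W_2$ come from a common field algebra, where they commute. The other commutation relations in (a) follow from \eqref{eq:implement2} on $\F(O)$. Statement (b) follows from \eqref{eq:normalized} and the construction.

For (c), consider $W_1$. The Virasoro subnet of the left-moving complex current is gauge invariant, so $\Pi$ restricts to an untwisted representation of it on the circle. Suppose that $\gamma\in\D$ and $u$ have short supports. Then both are localized in a common interval, and therefore
\[
 \Ad\Pi(U(\gamma))\,W_1(u)=W_1(u\circ\gamma^{-1}).
\]
By a partition of unity this holds for all $u$. By (P), the translations of $W_1$ are implemented with a positive generator, and Lemma \ref{lm:weyl}(b) applies. The other three systems are treated in the same way, each with its own Virasoro subnet.
\end{proof}

\subsubsection{The zero modes}

Let $\sF_w$ be the tensor product of the four Fock spaces in Lemma \ref{lm:four}, so that $\sF_0=\sF$. We continue to write $N$ for its energy operator and $Q$ for its gauge charges. The complex currents have zero modes only for $j$ in the set
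\[
 T(w)=\{j\in\{1,2\}:\a_jw\in\ZZ\}.
\]

\begin{theorem}\label{th:sectors}
\begin{itemize}
\item[(a)] Let $\rho$ be a representation of $\A_\a$ with winding number $w$. There are a unitary representation $\pi$ of $G_{T(w)}$ on a Hilbert space $\K_1$ and an identification $\H_\rho=\sF_w\otimes\K_1$ such that
\[
 \rho(\A_\a)''=B(\sF_w)\mathbin{\bar\otimes}\pi(G_{T(w)})''.
\]
The intertwiners between two representations with winding number $w$ are the operators $1\otimes R$, where $R$ intertwines the corresponding group representations. With $p$ as in \eqref{eq:mautner}, the dynamics is implemented by
\begin{equation}\label{eq:hamiltonian}
 H_\rho=N+\tfrac12(p+\a\cdot Q)^2+\tfrac12(p+\a\cdot Q-w)^2 .
\end{equation}
\item[(b)] For $w=0$, every unitary representation of $G$ arises in this way.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{lm:four}, $\K=\sF_w\otimes\K_0$, with the oscillators acting irreducibly on the first factor. The operators $P$ and $S^n$ commute with the oscillators, so they act on $\K_0$. For $j\in T(w)$ the same is true of the constant functions $c\in\CC$, for which we write
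\[
 W_j(c)=e^{i\re(\bar c\,\zeta_j)} .
\]
The $\zeta_j$ are normal operators which commute with each other, with $P$ and with $S^n$. Furthermore $V(z)=z^Q\otimes V_0(z)$, where $V_0$ commutes with $P$ and
\[
 V_0(z)S^nV_0(z)^*=z^nS^n,\qquad V_0(z)\zeta_jV_0(z)^*=\bar z_j\zeta_j .
\]
Let $\K_1$ be the space of $V_0$-invariant vectors. Then $\K_0=\bigoplus_mS^m\K_1\cong\ell^2(\ZZ^2)\otimes\K_1$.

Write $S^n=S_1^{n_1}S_2^{n_2}$. The operators $P$ and $S_j\zeta_j$ commute with $V_0$; let $p$ and $Z_j$ be their restrictions to $\K_1$. The $Z_j$ are commuting normal operators. They satisfy \eqref{eq:mautner}, because $e^{isP}S_je^{-isP}=e^{-is\a_j}S_j$. This defines $\pi$. On $\ell^2(\ZZ^2)\otimes\K_1$ we have
\begin{equation}\label{eq:zero}
 P=p-\a\cdot m,\qquad \zeta_j=S_j^{-1}\otimes Z_j .
\end{equation}
The space $\H_\rho$ consists of the $V$-invariant vectors, that is, of those with $m=-Q$. This identifies it with $\sF_w\otimes\K_1$, where $P=p+\a\cdot Q$.

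We now compute the commutant. The operators on $\K=\ell^2(\ZZ^2)\otimes\H_\rho$ which commute with $S$, $V$ and $\Pi(\A)$ are precisely the operators $1\otimes R'$ with $R'\in\rho(\A)'$. By \eqref{eq:crossed} and \eqref{eq:normalized}, they are also precisely the operators which commute with $V$ and with every $\Pi_O(\F(O))$. By Lemma \ref{lm:four}(b), such an operator acts only on $\K_0$, where it commutes with $V_0$, $S$, $P$ and the $\zeta_j$. By \eqref{eq:zero}, this means that it acts only on $\K_1$, where it commutes with $p$ and the $Z_j$. Hence
\[
 \rho(\A)'=1\otimes\pi(G_{T(w)})'.
\]
Taking commutants gives the first claim. Applying the result to a direct sum gives the claim on intertwiners.

Finally, consider $\hat H=N+\frac12P^2+\frac12(P-w)^2$ on $\K$. It implements the time translations on the four Weyl systems. For $a=\a\cdot n$,
\[
 e^{i\tau\hat H}S^ne^{-i\tau\hat H}=e^{ia^2\tau}S^ne^{-ia\tau(2P-w)}=W^\Pi\big(a(x-\tau),\,a(y-\tau),\,n\big).
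\]
Translations preserve normalized decompositions, so $\hat H$ implements the dynamics in $\Pi$. It commutes with $V$, and its restriction to $\H_\rho$ is \eqref{eq:hamiltonian}.

(b) Given $p,Z_1,Z_2$ on $\K_1$, put $\zeta_j=S_j^{-1}\otimes Z_j$ on $\sF\otimes\ell^2(\ZZ^2)\otimes\K_1$. By \eqref{eq:mautner}, $\zeta_j$ commutes with every $W(\xi)\otimes e^{iqp}$. Hence
\[
 W^\pi(\xi)=\big(W(\xi)\otimes e^{iqp}\big)\,e^{i\re(\bar u_0\zeta_1)}\,e^{i\re(\bar v_0\zeta_2)}
\]
is a Weyl system over $\sG$, where $u_0$ and $v_0$ are the means of $u$ and $v$. The gauge action on it is implemented by $V(z)\otimes1$.

We check local normality. Fix $O=I\times J$. The solution $\Psi=x+y-\Phi_{O'}$ has slope zero. Choose $h_1,h_2\in\sU_\RR$ with $\partial h_1=1$ on $I$ and $\partial h_2=1$ on $J$. For $\xi$ localized in $O$ and $c\in\CC$,
\[
 q=\s(\Phi,\Psi),\qquad \re(\bar u_0c)=\s(u,ch_1),\qquad \re(\bar v_0c)=\s(v,ch_2).
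\]
Using the spectral measures of $p,\zeta_1,\zeta_2$, define the unitaries
\begin{gather*}
 Y_0=\int W(c\Psi,0,0,0)\,dE_p(c),\\
 Y_1=\int W(0,0,ch_1,0)\,dE_{\zeta_1}(c),\qquad
 Y_2=\int W(0,0,0,ch_2)\,dE_{\zeta_2}(c).
\end{gather*}
In each integral the Weyl operators commute with the spectral measure. Since $\Ad W(\eta)W(\xi)=e^{i\s(\xi,\eta)}W(\xi)$, we obtain
\[
 W^\pi(\xi)=\Ad(Y_2Y_1Y_0)\big(W(\xi)\otimes1\big)\qquad\text{for $\xi$ localized in $O$.}
\]
So $W^\pi$ extends to compatible normal representations of the algebras $\F(O)$, which agree for $O$ and $\kappa O$.

Restrict these to $\A(O)$ and to the gauge invariant vectors. The result is a representation $\rho_\pi$ with winding number $0$. The full space is the direct sum of the images of the invariant subspace under the $S^m$. Hence the extension of $\rho_\pi$ given by Lemma \ref{lm:induction} is $W^\pi$, and the construction in (a) returns $\pi$.
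\end{proof}

\begin{theorem}\label{th:type}
The net $\A_\a$ is of type I if and only if $\a_1/\a_2\in\QQ$. If $\a_1/\a_2\notin\QQ$, the factors generated by its representations are exactly the infinite injective factors with separable predual. In particular, the types II$_\infty$ and III$_\lambda$, $0\le\lambda\le1$, all occur.
\end{theorem}

\begin{proof}
Combine Theorem \ref{th:sectors} with Section \ref{sec:mautner}. Tensoring with $B(\sF_w)$ makes any factor infinite, and does not change the isomorphism class of an infinite one.
\end{proof}

\subsection{KMS states}

Let $\a_1/\a_2$ be irrational and $r\in(0,\infty)^2$. On $L^2(\RR,dk)\otimes\ell^2(\ZZ^2)$ let $U_1,U_2$ be the two shifts of $\ZZ^2$, and put
\[
 p=k-\a\cdot m,\qquad Z_j=r_jU_j .
\]
These operators define a representation $\pi_r$ of the Mautner group. It generates the crossed product $L^\infty(\RR)\rtimes\ZZ^2$ for the action by the translations $\a\cdot n$. This action is free and ergodic and preserves Lebesgue measure. So the crossed product is the hyperfinite II$_\infty$ factor, with trace
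\[
 \mathrm{tr}\big(f(p)\,U^n\big)=\delta_{n,0}\int f(k)\,dk .
\]

Let $\rho_r$ be the representation of $\A_\a$ given by $\pi_r$. By \eqref{eq:hamiltonian}, its Hamiltonian is $H_r=N+(p+\a\cdot Q)^2$. Since $U^npU^{-n}=p+\a\cdot n$, the unitary $\Theta=U^Q\in\rho_r(\A_\a)''$ satisfies
\begin{equation}\label{eq:theta}
 H_r=\Theta\,(N+p^2)\,\Theta^* .
\end{equation}
Consequently
\[
 (\Tr\otimes\mathrm{tr})(e^{-\b H_r})=\sqrt{\pi/\b}\;\prod_{n\ge1}(1-e^{-\b n})^{-6}<\infty ,
\]
and we obtain a $\b$-KMS state
\[
 \f_{\b,r}(b)=\frac{(\Tr\otimes\mathrm{tr})\big(e^{-\b H_r}\rho_r(b)\big)}{(\Tr\otimes\mathrm{tr})(e^{-\b H_r})},\qquad b\in C^*(\A_\a).
\]
Longo and Tanimoto showed that a type II KMS state on the circle, if one exists, must be given by a trace formula of this kind \cite[Lemma 3.6]{LT18}.

\begin{theorem}\label{th:kms}
Let $\b>0$.
\begin{itemize}
\item[(a)] If $\a_1/\a_2\in\QQ$, every extremal $\b$-KMS state of $\A_\a$ is a Gibbs state.
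\item[(b)] If $\a_1/\a_2\notin\QQ$, the extremal $\b$-KMS states which are not Gibbs states are exactly the states $\f_{\b,r}$, $r\in(0,\infty)^2$. They are mutually disjoint, and each generates the hyperfinite II$_\infty$ factor.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{th:type} and Section \ref{sec:kms}.

For (b), the state $\f_{\b,r}$ is faithful and normal on the II$_\infty$ factor $\rho_r(\A_\a)''$. So it is extremal and is not a Gibbs state. The representations $\pi_r$ are mutually disjoint, since $|Z_j|=r_j$. By Theorem \ref{th:sectors}, so are the $\rho_r$.

Conversely, let $\f$ be an extremal $\b$-KMS state whose GNS representation $\rho$ is not of type I. Let $w$ and $\pi$ be given by Theorem \ref{th:sectors}. By Section \ref{sec:mautner} we must have $T(w)=\{1,2\}$ and $r_1,r_2>0$. As $\a_1/\a_2$ is irrational, the first condition forces $w=0$.

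The factor $\N=\pi(G)''$ is generated by $p$ and by the commuting unitaries $U_j=Z_j/r_j$, and \eqref{eq:theta} holds for $H_\rho$. Thus $\f'=\f\circ\Ad\Theta$ is a normal KMS state on $B(\sF)\mathbin{\bar\otimes}\N$ for the dynamics generated by $N+p^2$. Let $e_{ij}$ be matrix units for an eigenbasis of $N$, with eigenvalues $N_i$. They are eigenoperators of the dynamics, so the KMS condition gives
\[
 \f'(e_{ij}\otimes b)=\delta_{ij}\,\frac{e^{-\b N_i}}{\Tr e^{-\b N}}\,\chi(b),\qquad b\in\N ,
\]
where $\chi$ is a normal KMS state on $\N$ for $\Ad e^{i\tau p^2}$.

We determine $\chi$. The operators $e^{isp}$ are fixed by the dynamics, so they lie in the centralizer of $\chi$. Hence
\[
 \chi\big(f(p)U^n\big)=e^{-is\,\a\cdot n}\,\chi\big(f(p)U^n\big)\qquad\text{for all }s\in\RR ,
\]
and this expectation vanishes for $n\ne0$.

Let $\mu$ be the distribution of $p$ in $\chi$, and let $a=\a\cdot n$. For $f\in C_c(\RR)$ the element $b=f(p)U^n$ is entire analytic, and its translate at time $i\b$ is $e^{-\b(p^2-(p+a)^2)}\,b$. The KMS condition for the pair $U^{-n},b$ reads
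\[
 \int e^{-\b((k-a)^2-k^2)}f(k-a)\,d\mu(k)=\int f(k)\,d\mu(k).
\]
In other words, the Radon measure $e^{\b k^2}d\mu(k)$ is invariant under translation by $a$. These translations are dense in $\RR$, so the measure is a multiple of Lebesgue measure. Therefore
\[
 \chi\big(f(p)U^n\big)=\delta_{n,0}\,\sqrt{\b/\pi}\int f(k)\,e^{-\b k^2}dk .
\]
This is the vector state of $\pi_r$ given by the cyclic vector $(\b/\pi)^{1/4}e^{-\b k^2/2}\otimes e_0$. Since $\chi$ is a normal state on the factor $\N$, the representations $\pi$ and $\pi_r$ are quasi-equivalent. So are $\rho$ and $\rho_r$. A factor has at most one normal $\b$-KMS state, so $\f=\f_{\b,r}$.
\end{proof}

\begin{remark}
For irrational $\a_1/\a_2$, the sectors with $r_1r_2>0$ have no Gibbs state at any temperature. Indeed, the spectrum of $p$ is invariant under a dense group of translations, so $H_\rho$ has spectrum $[0,\infty)$. For the irreducible representation on $\K_1=L^2(\RR)$, in which $U^n$ acts by translation, the spectrum is even purely absolutely continuous.

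In every other irreducible representation, $p$ has simple spectrum contained in a coset of a discrete subgroup. Then \eqref{eq:hamiltonian} shows that $e^{-\b H_\rho}$ is of trace class, and the Gibbs state exists for all $\b$.
\end{remark}

\subsection{Chiral case: permutation orbifolds}

We return to the circle and to the test case of \cite[Section 3.3]{LT18}. Let $g$ be an automorphism of a conformal net $\C$. A \textbf{$g$-twisted representation} is a family of normal representations $\pi_I$ of $\C(I)$, $I\in\I$, compatible with inclusions in $\RR$, such that $\pi_{I+2\pi}=\pi_I\circ g$.

We use the main theorem of \cite{MS26a}, which extends M\"uger's result for rational nets \cite{Mueger05}. If a finite group $\Gamma$ acts faithfully on $\C$, then the $W^*$-category of representations of $\C^\Gamma$ is equivalent to the $\Gamma$-equivariantization of the category of direct sums of $g$-twisted representations, $g\in\Gamma$. In particular, the commutant of a representation of $\C^\Gamma$ is isomorphic to the fixed point algebra of an action of $\Gamma$ on $\bigoplus_{g\in\Gamma}\pi_g(\C)'$, for suitable $g$-twisted representations $\pi_g$.

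We also need to extend representations given only on short intervals; compare \cite{BDH15}.

\begin{lemma}\label{lm:extension}
Let $\B$ be a conformal net on $S^1$ and $0<\varepsilon<\pi$. Suppose that compatible normal representations $\pi_I$ of $\B(I)$ are given for the intervals $I\subset S^1$ of length less than $\varepsilon$, and that their images commute for disjoint intervals. Then they extend to a representation of $\B$ which generates the same von Neumann algebra.
\end{lemma}

\begin{proof}
Given any interval $I$, choose a diffeomorphism $\gamma$ such that $\gamma I$ has length less than $\varepsilon$. Write $\gamma=\gamma_m\cdots\gamma_1$, with each $\gamma_i$ supported in an interval $I_i$ of length less than $\varepsilon/2$. Put $Y=\pi_{I_m}(U(\gamma_m))\cdots\pi_{I_1}(U(\gamma_1))$ and
\[
 \hat\pi_I(b)=Y^*\,\pi_{\gamma I}\big(U(\gamma)\,b\,U(\gamma)^*\big)\,Y,\qquad b\in\B(I).
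\]
Let $K\subset I$ be so short that $K$ and all the intervals $\gamma_i\cdots\gamma_1K$ have length less than $\varepsilon/2$. At the $i$-th step, the current interval is either disjoint from $I_i$, or lies together with $I_i$ in an interval of length less than $\varepsilon$. In both cases $\pi$ intertwines $\Ad U(\gamma_i)$ with $\Ad\pi_{I_i}(U(\gamma_i))$ on the algebra of the current interval. Hence $\hat\pi_I=\pi_K$ on $\B(K)$. By additivity and normality, the $\hat\pi_I$ do not depend on the choices, are compatible, and extend the given representations.
\end{proof}

\begin{theorem}\label{th:perm}
Let $\B$ be a conformal net on $S^1$ of type I, and let $\Gamma$ be a group of permutations of $n$ letters. Then $(\B^{\otimes n})^\Gamma$ is of type I. In particular, all its extremal rotational KMS states are Gibbs states.
\end{theorem}

\begin{proof}
We may assume that $\B$ is nontrivial, so that $\Gamma$ acts faithfully. The range of a normal conditional expectation on a type I algebra is of type I \cite{Tomiyama59}. By the theorem quoted above, it is therefore enough to show that every $g$-twisted representation $\pi$ of $\B^{\otimes n}$, $g\in\Gamma$, generates a type I algebra. For this we reverse the construction of twisted sectors in \cite{LX04,KLX05}.

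Choose one tensor factor in each cycle $C$ of $g$, and let $\pi^C_I$ be the restriction of $\pi_I$ to that factor. If $C$ has length $\ell$, then $\pi^C_{I+2\pi\ell}=\pi^C_I$. The restrictions of $\pi_I$ to the other factors of $C$ are the $\pi^C_{I+2\pi k}$ with $0<k<\ell$. Hence the images of all the $\pi^C_I$ generate $\pi(\B^{\otimes n})''$.

Let $I,J$ have length less than $\pi$. After shifting $J$ by a multiple of $2\pi$, both lie in one interval of $\I$, and the shift changes the tensor factor by the corresponding power of $g$. Suppose that $C\ne C'$, or that $C=C'$ and $I,J$ are disjoint modulo $2\pi\ell$. Then we arrive either at different tensor factors or at disjoint intervals in the same factor. So the images of $\pi^C_I$ and $\pi^{C'}_J$ commute.

On each $I\in\I$ the map $x\mapsto x/\ell$ agrees with an element of $\D$. By diffeomorphism covariance this element gives an isomorphism $\B(I)\to\B(I/\ell)$, which is independent of the choice and compatible with inclusions. These isomorphisms transport $\pi^C$ to a family as in Lemma \ref{lm:extension}, with $\varepsilon=\pi/(2\ell)$. Thus $\pi^C$ generates the same algebra $\M_C$ as some representation of $\B$, and $\M_C$ is of type I.

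By additivity, the algebras $\M_C$ commute with each other and generate $\pi(\B^{\otimes n})''$. Choose in each $\M_C$ an abelian projection with central support $1$. Their product is an abelian projection with central support $1$ in $\bigvee_C\M_C$, which is therefore of type I. The statement on KMS states follows from \cite[Theorem 3.7]{LT18}.
\end{proof}

\section{Outlook}

Whether every conformal net on the circle is of type I remains open. Our construction has no direct chiral analogue. Chiral vertex operators with momenta $\a_1,\a_2$ are local only if all the products $\a_i\a_j$ are integers, and then the momenta form a discrete group. More generally, $e^{2\pi iL_0}$ is a scalar in every factorial representation of a chiral net, so the energy spectrum cannot be continuous. On the cylinder only $e^{2\pi i(L_0-\bar L_0)}$ has to be central. A proof of the type I property on the circle must therefore use chirality in an essential way: Theorem \ref{th:type} shows that diffeomorphism covariance, the split property and the trace class condition do not suffice on the cylinder.

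The family $\A_\a$ also shows that the type I property is not stable under deformation. The vacuum partition function $\Tr e^{-\b(N+(\a\cdot Q)^2)}$ is continuous in $\a$, while the parameters with and without non-Gibbs KMS states are both dense. It would be interesting to find a condition on the vacuum representation which tells the two cases apart.

Finally, the proposal in \cite{LT18} to describe black holes in three-dimensional gravity by thermal states concerns the Virasoro algebras alone, where all extremal KMS states are Gibbs states. Theorem \ref{th:kms} shows that this conclusion can fail once further local fields are added, even when the vacuum spectrum is discrete. The partition function of such a thermal phase is a type II trace, and it is not given by counting states in any sector.

\end{document}
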